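\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Dr}{\mathrm{Dr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Suppressors and the Sharp Phase Transition\\ of the Moran Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Moran process, a mutant of fitness $r$ appears at a random vertex of a graph, and its descendants either take over the graph (``fixation'') or die out. When $r=1$, the probability of fixation on a connected $n$-vertex graph is $1/n$. We determine how close to this neutral value an undirected graph can stay when $r\neq1$.

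For every $r>1$, we show that the least fixation probability of a connected undirected $n$-vertex graph is $e^{c_r\sqrt{\log n}}/n$ up to a polylogarithmic factor, where $c_r$ is an explicit constant. It was previously only known to lie between $e^{\Omega((\log n)^{1/3})}/n$ and $O(n^{-1/2})$. For mutants of fitness $1/r$, we show that the greatest fixation probability is $\exp(-e^{(c_r+o(1))\sqrt{\log n}})$, with the same constant. Finally, we answer a question of Goldberg, Lapinskas and Richerby by giving strongly connected digraphs whose fixation probability is $(1+o(1))/n$ for every fitness.
\end{abstract}

\section{Introduction}

The Moran process~\cite{Moran}, in the form introduced by Lieberman, Hauert and Nowak~\cite{LHN}, is a basic model of natural selection in a structured population. Each vertex of a graph $G$ holds one individual, which is either a mutant, of fitness $r>0$, or a non-mutant, of fitness~$1$. In each step an individual is selected with probability proportional to its fitness, and a copy of it replaces a uniformly random neighbour (an out-neighbour, if $G$ is directed). If $G$ is connected, or strongly connected in the directed case, then the mutants eventually either occupy every vertex or disappear. These outcomes are called \emph{fixation} and \emph{extinction}. The \emph{fixation probability} $f_{G,r}$ is the probability of fixation from a single mutant at a uniformly random vertex. We regard $r$ as fixed and the number $n$ of vertices as large.

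On a clique, $f_{G,r}$ tends to $1-1/r$ when $r>1$ and is exponentially small when $r<1$. A central question about the model is how far the structure of a population can strengthen or weaken this effect of fitness. Graphs that strengthen it are called \emph{amplifiers}, and graphs that weaken it are called \emph{suppressors}. Since each may be directed or undirected, there are four extremal problems. Three of them have been solved up to constant or polylogarithmic factors~\cite{Megastars,Gia,Incubators,GLR}. We solve the fourth, that of undirected suppressors, to polylogarithmic accuracy.

\subsection{The undirected phase transition}

Every connected graph has $f_{G,1}=1/n$. Goldberg, Lapinskas and Richerby~\cite{GLR} discovered that every undirected graph has a phase transition at $r=1$: for each $r>1$ there is a $c>0$ such that all large connected graphs satisfy
\[
 f_{G,r}\ge e^{c(\log n)^{1/3}}/n \qquad\text{and}\qquad f_{G,1/r}\le\exp\big(-e^{c(\log n)^{1/3}}\big).
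\]
They also constructed graphs with $f_{G,r}=O(n^{-1/2})$. To our knowledge these are the best previous bounds, and they leave a gap of $n^{1/2-o(1)}$ in the strength of the best suppressor. Our main theorem reduces this gap to a power of $\log n$. For $r>1$, let $z=\sqrt{1-r^{-2}}$ and define $c_r>0$ by
\begin{equation}\label{eq:cr}
 c_r^2=6\log r+4\Big(1+\frac1{z^2}\Big)\log(1+z)-\frac4z+2 .
\end{equation}
For example, $c_2\approx2.713$. Let $\mathcal G_n$ be the set of connected, simple, undirected graphs on $n$ vertices.

\begin{theorem}\label{thm:adv}
For every $r>1$ there is a $C>0$ such that, for all sufficiently large $n$,
\[
 \frac{1}{C(\log n)^2}\cdot\frac{e^{c_r\sqrt{\log n}}}{n}\;\le\;\min_{G\in\mathcal G_n}f_{G,r}\;\le\;(\log n)^C\cdot\frac{e^{c_r\sqrt{\log n}}}{n}.
\]
\end{theorem}

The same constant governs the other side of the transition.

\begin{theorem}\label{thm:dis}
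For every $r>1$ there is a $C>0$ such that, for all sufficiently large $n$,
\[
 \exp\big(-e^{c_r\sqrt{\log n}+C\log\log n}\big)\;\le\;\max_{G\in\mathcal G_n}f_{G,1/r}\;\le\;\exp\big(-e^{c_r\sqrt{\log n}-C(\log n)^{1/4}}\big).
\]
\end{theorem}

The graphs that attain these bounds depend on $r$. If we give up the exact constant, then one family serves for every fitness.

\begin{corollary}\label{cor:family}
There are graphs $G_n\in\mathcal G_n$ such that, for every fixed $r>1$, we have $f_{G_n,r}=n^{-1+o(1)}$ and $f_{G_n,1/r}=\exp(-n^{o(1)})$.
\end{corollary}

Our suppressors (Section~\ref{sec:undir}) have $\Theta(\sqrt{\log n})$ layers of rapidly increasing degree. Almost all vertices lie near the top, and the layers are balanced so that a mutant lineage dies out unless it reaches the bottom. Optimising this balance is a variational problem, and its solution gives~$c_r$.

The harder task is to show that no graph does better, since a general graph need not have layers. In Section~\ref{sec:transition} we assign weights to the vertices of an arbitrary graph by solving a sequence of truncated linear equations. We bound the total weight below by the cost of a single path from high degree to low degree, and the same variational problem bounds the cost of every such path. We then show that a large total weight forces $f_{G,r}$ to be large and $f_{G,1/r}$ to be small. Section~\ref{sec:sketch} has a fuller sketch.

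\subsection{Directed graphs}

Digraphs need not have a phase transition. A strongly connected family is given in~\cite{GLR} on which $f_{G,r}$ is within a factor $C(r)$ of $1/n$, and it is left open there whether one can have $C(r)\to1$ as $r\to1$. Our tools give a short proof that one can. In fact, any factor greater than~$1$ will do, for every~$r$.

\begin{theorem}\label{thm:dir}
There is an infinite family of strongly connected digraphs such that, for every fixed $r>0$, its $n$-vertex members $G$ satisfy $f_{G,r}=(1+O(n^{-1/2}))/n$.
\end{theorem}

\subsection{Related work}

The strongest directed amplifiers have extinction probability $n^{-1/2}$ up to polylogarithmic factors~\cite{Megastars,Incubators}. The strongest undirected amplifiers have extinction probability $\Theta(n^{-1/3})$~\cite{Incubators}; see also~\cite{Gia}. Undirected suppressors were first analysed by Mertzios, Nikoletseas, Raptopoulos and Spirakis~\cite{MNRS}. Giakkoupis~\cite{Gia} gave the first ones whose fixation probability tends to zero, namely three-layer graphs with $f_{G,r}=O(n^{-1/4}\log n)$. The suppressors of~\cite{GLR} have four layers. Both constructions end in an unbalanced complete bipartite graph, and ours keeps this feature.

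The potential $\phi(S)=\sum_{x\in S}1/d(x)$ is due to D\'iaz \emph{et al.}~\cite{DGMRSS}. Giakkoupis~\cite{Gia} showed that the probability of extinction decays exponentially in the potential, and Lemma~\ref{lem:budget} is a variant of his bound. From~\cite{GLR} we take the notion of drift, the division into cases according to the size of $\phi(V)$, and the idea of reweighting~$\phi$. Our weights are constructed and used differently. The dual process of Section~\ref{sec:tools} is the classical dual of the biased voter model~\cite{Harris,BG}. It implies that the fixation probability is submodular in the initial set when $r>1$, which is also proved in~\cite{PPTK}. Lemma~\ref{lem:core} uses the standard decomposition of a graph into expanders (see, e.g.,~\cite{KVV}).

\section{Preliminaries and notation}

From now on $r>1$ is fixed, and disadvantageous mutants have fitness $1/r$. Implied constants may depend on $r$, and $n$ is assumed to be large in terms of $r$. Logarithms are natural unless a base is shown. We write
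\[
 K=e^{c_r\sqrt{\log n}},\qquad \eps=1/\log n,\qquad \beta=\frac{r-1}{r+2}.
\]
Every fixed power of $\log n$ is $o(K)$, and every fixed power of $K$ is $o(n)$.

Unless we say otherwise, $G=(V,E)\in\mathcal G_n$. A vertex $x$ has neighbourhood $N(x)$, degree $d(x)$, \emph{potential} $\phi(x)=1/d(x)$ and \emph{temperature} $T(x)=\phi(N(x))$, where $\phi(S)=\sum_{y\in S}\phi(y)$. For $A,B\subseteq V$, not necessarily disjoint, let $E(A,B)$ be the set of ordered adjacent pairs in $A\times B$. The \emph{drift} between $A$ and $B$ is
\[
 \Dr(A,B)=\sum_{(x,y)\in E(A,B)}\phi(x)\phi(y)\le\phi(A)\phi(B),
\]
and we abbreviate $\Dr(A,V\setminus A)$ to $\Dr(A)$. For $g,g'\colon V\to\mathbb R$, let
\[
 \ip{g}{g'}=\sum_{x\in V}\phi(x)g(x)g'(x),\qquad (Qg)(x)=\sum_{y\in N(x)}\phi(y)g(y).
\]
Then $\ip{Qg}{g'}=\ip{g}{Qg'}$ and $Q1=T$. Functions defined on a subset of $V$ are extended by zero, and arithmetic on functions is pointwise.

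We run the process in continuous time, with each vertex reproducing at a rate equal to its fitness. This does not change the probability of fixation. We write $M_t$ for the set of mutants at time $t$ when the fitness is $r$, and $f_{G,r}(S)$ for the probability of fixation from $M_0=S$. Exchanging the two types gives
\begin{equation}\label{eq:swap}
 f_{G,1/r}(\{x\})=1-f_{G,r}(V\setminus\{x\}).
\end{equation}

The constant $c_r$ arises as follows. For $\tau\in[0,1]$, let
\[
 \psi_r(\tau)=\inf_{\theta>r}\Big(\log\theta+\tau\log\frac{r\theta-1}{\theta-r}\Big),\qquad I_r=\int_0^1\psi_r(\tau)\,d\tau .
\]

\begin{lemma}\label{lem:const}
The function $\psi_r$ is increasing, and $4I_r=c_r^2$. For $\tau\in(0,1]$, the infimum is attained at a unique point $\theta(\tau)\in(r,2r)$. Let $\kappa(\tau)=(r\theta(\tau)-1)/(\theta(\tau)-r)$. Then $\theta$ is increasing, $\kappa$ is decreasing, $1<\kappa(\tau)=O(1/\tau)$, and $\int_0^1\log(\theta\kappa)\,d\tau=2I_r-\log r$.
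\end{lemma}
\begin{proof}
The ratio $(r\theta-1)/(\theta-r)=r+(r^2-1)/(\theta-r)$ exceeds $1$ and decreases with $\theta$. The derivative of the expression being minimised has the same sign as $\tau^*(\theta)-\tau$, where
\[
 \tau^*(\theta)=\frac{(r\theta-1)(\theta-r)}{\theta(r^2-1)}=\frac{r(\theta+1/\theta)-r^2-1}{r^2-1}.
\]
This function is increasing for $\theta\ge r$, with $\tau^*(r)=0$ and $\tau^*(r(1+z))=1$. So $\theta(\cdot)$ is its inverse, $\theta(1)=\kappa(1)=r(1+z)$, and $\tau\kappa(\tau)$ is bounded. Hence $\psi_r$ is continuous, with $\psi_r(0)=\log r$ and $\psi_r(1)=2\log\theta(1)$.

For $\tau>0$ we have $\psi_r'=\log\kappa$ and $\log\theta=\psi_r-\tau\psi_r'$. Integrating gives $\int_0^1\log\kappa=\psi_r(1)-\log r$ and $\int_0^1\log\theta=2I_r-\psi_r(1)$, and the last claim follows. Finally, using $r^2-1=r^2z^2$,
\[
 2I_r=3\log\theta(1)-\int_r^{r(1+z)}\frac{\tau^*(\theta)}{\theta}\,d\theta
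 =3\log\big(r(1+z)\big)-\Big(\frac2z-1-\Big(\frac2{z^2}-1\Big)\log(1+z)\Big),
\]
which is half of the right-hand side of~\eqref{eq:cr}.
\end{proof}

\section{Potential and duality}\label{sec:tools}

Our first lemma says that advantageous mutants are unlikely to die out along a trajectory that accumulates much drift.

\begin{lemma}\label{lem:budget}
For every initial state $M_0$ and every $b\ge0$,
\[
 \Pr\Big(M\text{ goes extinct and }\int_0^\infty\Dr(M_t)\,dt\ge b\Big)\le e^{-\beta\phi(M_0)-\beta^2b}.
\]
In particular, $f_{G,r}(S)\ge\beta\phi(S)/3$ whenever $\phi(S)\le2$, and so $nf_{G,r}\ge\beta\phi(V)/3$.
\end{lemma}
\begin{proof}
We use $e^s\le1+s+s^2$ for $|s|\le1$. In state $S$, the expected rate of change of $e^{-\beta\phi(M_t)}$, divided by its current value, is
\[
 \sum_{(x,y)\in E(S,V\setminus S)}\!\!\Big(r\phi(x)(e^{-\beta\phi(y)}-1)+\phi(y)(e^{\beta\phi(x)}-1)\Big)\le\big((r+1)\beta^2-(r-1)\beta\big)\Dr(S).
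\]
The right-hand side is $-\beta^2\Dr(S)$. So $\exp(-\beta\phi(M_t)+\beta^2\int_0^t\Dr(M_s)\,ds)$ is a non-negative supermartingale, and stopping it at absorption gives the first claim. For the rest, take $b=0$ and use $1-e^{-s}\ge s/3$ for $s\in[0,2]$.
\end{proof}

The next definition and the two lemmas after it apply to any strongly connected digraph, with $d(x)$ denoting out-degree. An undirected edge is viewed as a pair of opposite directed edges.

\begin{definition}
The \emph{dual process} is the following Markov chain on non-empty subsets of $V$. In state $A$, for each directed edge $(x,y)$ with $y\in A$, it makes a \emph{neutral move} to $(A\setminus\{y\})\cup\{x\}$ at rate $\phi(x)$, and a \emph{selective move} to $A\cup\{x\}$ at rate $(r-1)\phi(x)$. We fix a stationary distribution $\pi$ of this chain, and let $\xi$ be a random set with distribution $\pi$.
\end{definition}

\begin{lemma}\label{lem:dual}
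For all $S\subseteq V$, $f_{G,r}(S)=\Pr(\xi\cap S\neq\emptyset)$. Consequently,
\[
 nf_{G,r}=\E|\xi|\qquad\text{and}\qquad nf_{G,1/r}=\Pr(|\xi|=1).
\]
\end{lemma}
\begin{proof}
On each directed edge $(x,y)$, place independent Poisson processes of neutral arrows, at rate $\phi(x)$, and selective arrows, at rate $(r-1)\phi(x)$. A neutral arrow copies the type of $x$ to $y$, and a selective arrow does so only if $x$ is a mutant. This generates $M$. The mutants meet a set $A$ just after an arrow if and only if they meet $A'$ just before it, where $A'$ is the result of the corresponding dual move (and $A'=A$ if $y\notin A$). Reading the arrows backwards from time $t$ and using stationarity, we get $\Pr(M_t\cap\xi\ne\emptyset)=\Pr(M_0\cap\xi\neq\emptyset)$, with $\xi$ independent of $M$. Letting $t\to\infty$ proves the first claim. The others follow by summing over vertices, using~\eqref{eq:swap} for the last.
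\end{proof}

We will analyse our suppressors using the following maximum principle.

\begin{lemma}\label{lem:super}
Let $p\colon V\to(0,\infty)$ satisfy $\max p\ge1$. Suppose that every $x$ with $p(x)<1$ satisfies
\begin{equation}\label{eq:super}
 p(x)\sum_{y:(y,x)\in E}\phi(y)\;\ge\; r\phi(x)\sum_{y:(x,y)\in E}p(y).
\end{equation}
Then $nf_{G,r}\le\sum_xp(x)$.
\end{lemma}
\begin{proof}
Let $f(x)=f_{G,r}(\{x\})$. By conditioning on the first change of state and using Lemma~\ref{lem:dual},
\[
 f(x)\sum_{y:(y,x)\in E}\phi(y)=r\phi(x)\sum_{y:(x,y)\in E}\big(f_{G,r}(\{x,y\})-f(x)\big)\le r\phi(x)\sum_{y:(x,y)\in E}f(y).
\]
Suppose that the maximum of $f/p$ exceeds $1$. Any vertex $x$ attaining it has $p(x)<1$, so comparison with~\eqref{eq:super} shows that all out-neighbours of $x$ attain it too. By strong connectivity every vertex does, contradicting $\max p\ge1$. Hence $f\le p$.
\end{proof}

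We now return to undirected graphs. Here, a graph that suppresses advantageous mutants must also protect disadvantageous ones.

\begin{lemma}\label{lem:compare}
Every $G\in\mathcal G_n$ satisfies $f_{G,1/r}\ge\exp\big(-O(nf_{G,r}(\log n)^2)\big)$.
\end{lemma}
\begin{proof}
Let $m=nf_{G,r}=\E|\xi|\ge1$. There are at most $n^{2m}$ non-empty sets of size at most $2m$, so by Markov's inequality one of them, $A$, has $\pi(A)\ge n^{-2m}/2$.

We claim that $A$ lies in a subtree of $G$ with $O(m\log n)$ edges. Let $q=\lceil\log_2n\rceil$. From any vertex, move to a neighbour of at least twice the current degree for as long as this is possible. We stop after fewer than $q$ moves, at a vertex whose neighbourhood has potential more than $1/2$. So every ball of radius $q$ has potential more than $1/2$. Let $Y$ be a maximal set of vertices at pairwise distances greater than $2q$. Then $|Y|\le2\phi(V)=O(m)$ by Lemma~\ref{lem:budget}. Every vertex is within distance $2q$ of $Y$, so $Y$ can be connected by $|Y|-1$ paths of length at most $4q+1$. Joining each vertex of $A$ to $Y$ by a shortest path proves the claim.

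Delete the leaves of this tree one at a time. Whenever the deleted leaf is in the current set, make the neutral move that replaces it by its neighbour in the tree. This takes $A$ to a singleton in $O(m\log n)$ moves. Each move has rate at least $1/n$, and the total rate out of any state is at most $rn$. By the balance equations, each move therefore decreases $\pi$ by a factor of at most $rn^2$. The result follows from Lemma~\ref{lem:dual}.
\end{proof}

\section{The undirected phase transition}\label{sec:transition}

In this section we prove the bounds that hold for every graph, namely the lower bound of Theorem~\ref{thm:adv} and the upper bound of Theorem~\ref{thm:dis}.

\subsection{Proof sketch}\label{sec:sketch}

This subsection is motivation only. Imagine a graph with layers $V_0,\dots,V_h$ whose degrees $D_i$ increase from about $1$ to about $n$. Let $F_i=\Dr(V_i,V_{i+1})$, and write the fixation probability from a vertex of $V_i$ as $u_i/D_i$. When degrees are large, rare mutants seldom interfere with each other, so we expect
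\[
 (F_{i-1}+F_i)u_i\approx r(F_{i-1}u_{i-1}+F_iu_{i+1}).
\]
If $u_i$ falls by a factor $\theta$ with each step down, then this forces $F_iu_i$ to rise by a factor $\kappa=(r\theta-1)/(\theta-r)$. Counting edges gives $\phi(V_i)\ge F_iD_{i+1}/D_i$, so $V_i$ contributes at least $F_iu_iD_{i+1}/D_i$ to $nf_{G,r}$. Suppose that $u_0$ and $F_{h-1}$ have order~$1$, and take the geometric mean of these contributions. The degree ratios telescope, and we find
\[
 \log(nf_{G,r})\gtrsim\frac{\log n}{h}+\sum_{i=1}^h\Big(\log\theta_i+\frac ih\log\kappa_i\Big)\gtrsim\frac{\log n}{h}+hI_r\ge c_r\sqrt{\log n}.
\]

For a general graph, Lemma~\ref{lem:budget} deals with the case $\phi(V)>K$. In the remaining case we find a well-connected set $U$ of high-degree vertices (Lemma~\ref{lem:core}). On $U$ we define weights $u$ that play the part of the numbers $u_i$, and we carry out the calculation above along a suitable path (Lemma~\ref{lem:weights}). Lemmas~\ref{lem:adv} and~\ref{lem:dis} then turn the weights into bounds on fixation probability. Their error terms are small because all degrees in $U$ are at least a large power of~$K$. The particular powers of $K$ that appear have no significance.

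\subsection{The small-potential case}

In Lemmas~\ref{lem:core}--\ref{lem:dis} we assume that $\phi(V)\le K$. In particular, $T\le K$.

\begin{lemma}\label{lem:core}
There is a set $U\subseteq V$ with the following properties.
\begin{enumerate}[(U1)]
\item Every $x\in U$ has $d(x)\ge K^{50}$.
\item Every $A\subseteq U$ has $\Dr(A,U\setminus A)\ge K^{-6}\min\{\phi(A),\phi(U\setminus A)\}$.
\item The set $U^+=\{x\in U: d(x)\ge K^{56}\}$ has $\Dr(U^+,V\setminus U)\le K^{-4}$.
\item The set $H=\{x\in U:d(x)\ge n/K^2\}$ has $\Dr(H,H)\ge1/4$.
\item We have $\phi(U)\ge1/2$, and every $x\in U$ has $\phi(N(x)\cap U)\ge K^{-6}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with one part consisting of all vertices of degree at least $K^{50}$. While some part violates (U2), split it along a violating cut, and charge $K^{-6}\phi(x)$ to each vertex $x$ on the side of smaller potential. The potential of the part containing $x$ at least halves whenever $x$ is charged, so this happens at most $2\log_2n$ times. The total drift between the final parts is therefore at most $2K^{-5}\log_2n$.

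Every final part satisfies (U1) and (U2). It also satisfies (U3), because each $y$ with $d(y)<K^{50}$ has $\Dr(\{y\},U^+)\le K^{-6}\phi(y)$, and so these vertices add at most $K^{-5}$ to the drift.

By the Cauchy--Schwarz inequality, $2|E|\ge n^2/\phi(V)\ge n^2/K$. At most $n^2/K^2$ edges meet a vertex of degree less than $n/K^2$. Each edge has drift at least $n^{-2}$, so at most $n^2/K^2$ edges join different parts. Hence at least half of all edges lie inside the set $H$ of some part. By averaging, we may choose a part $U$ with $|E(H,H)|\ge\frac12\sum_{x\in H}d(x)>0$. Using Cauchy--Schwarz again,
\[
 |E(H,H)|^2\le\Dr(H,H)\sum_{(x,y)\in E(H,H)}d(x)d(y)\le\Dr(H,H)\Big(\sum_{x\in H}d(x)\Big)^2,
\]
which gives (U4). Finally, $\phi(U)^2\ge\Dr(H,H)\ge1/4$, and the rest of (U5) follows from (U1) and (U2) with $A=\{x\}$.
\end{proof}

Fix such a set $U$. To leave room for error terms we use a slightly reduced fitness $\rho$, given by
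\[
 \lambda=1+r\eps,\qquad \rho=r/\lambda-\eps .
\]
Thus $\eps\le r-\rho=O(\eps)$.

\begin{definition}
A \emph{weighting} is a function $u\colon U\to[1,K^3]$ such that $u\le1+\rho\,Qu/T$ on $U$. Given a weighting, we define $\Gamma=(T+\rho Qu)/u$ on $U$, so that
\begin{equation}\label{eq:Gamma}
 \Gamma\ge T\ge K^{-6}\qquad\text{and}\qquad\Gamma u-\rho Qu=T\qquad\text{on }U.
\end{equation}
\end{definition}

The next lemma is the heart of the proof. It is purely deterministic.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}[(i)]
\item There is a weighting $u$ with $\ip u1=\Omega(K/\log n)$.
\item There is a weighting $u$ with $\ip uu/\max u\ge Ke^{-O((\log n)^{1/4})}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be a positive integer, and let $t_j=K^{3j/J}$ for $0\le j\le J$. The map $u\mapsto\min\{t_j,1+\rho Qu/T\}$ is monotone on functions on $U$, so its iterates from $u=1$ increase to a fixed point $u_j$. Each $u_j$ is a weighting, and $1=u_0\le u_1\le\dots\le u_J$.

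Let $A$ be the set of $x\in U$ with $u_j(x)=t_j$ for all $j$. For $x\in U\setminus A$, define the \emph{level} $j(x)$ to be the least $j$ with $u_j(x)<t_j$. For $x\in A$, let $j(x)=J$. Put $\sigma(x)=u_{j(x)}(x)$ for all $x\in U$. Then $j(x)\ge1$ and
\[
 u_{j(x)-1}(x)=t_{j(x)-1}\le\sigma(x)\le t_{j(x)},
\]
where the last inequality is strict unless $x\in A$. So $j(x)$ is a non-decreasing function of $\sigma(x)$, and $A=\{x:\sigma(x)=K^3\}$. We will prove that
\begin{equation}\label{eq:sigma}
 \ip\sigma1\ge e^{-O(J)}K/\log n .
\end{equation}

This implies the lemma. For (i), take $J=1$, so that $\sigma=u_1$. For (ii), take $J=\lceil(\log n)^{1/4}\rceil$ and choose a level $j$ that contributes at least a $1/J$ fraction of $\ip\sigma1$. The weighting $u=u_{j-1}$ takes its maximum value $t_{j-1}$ throughout this level, so $\ip uu/\max u\ge K^{-3/J}\ip\sigma1/J$, as required.

In proving~\eqref{eq:sigma} we may assume that $\ip\sigma1\le K$, and hence that $\phi(A)\le K^{-2}$.

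\medskip\noindent\textbf{Step 1: an inequality at each vertex.}
For $x\in U$ and $y\in N(x)$, let
\[
 e(x,y)=\sigma(x)-\rho\min\{\sigma(y),t_{j(x)}\}.
\]
For all $j$ and $y$ we have $u_j(y)\ge\min\{\sigma(y),t_j\}$, since if $y\in U$ and $u_j(y)<t_j$ then $j(y)\le j$. For $x\in U\setminus A$ we have $T(x)\sigma(x)=T(x)+\rho(Qu_{j(x)})(x)$. It follows that
\begin{equation}\label{eq:vertex}
 \sum_{y\in N(x)}\phi(y)e(x,y)\ge0\qquad\text{for all }x\in U\setminus A.
\end{equation}
Also, if $x,y\in U$ are adjacent and $\sigma(x)\ge\sigma(y)$, then
\begin{equation}\label{eq:edge}
 e(x,y)=\sigma(x)-\rho\sigma(y)\qquad\text{and}\qquad e(y,x)\le-(\rho-1)\sigma(y)<0.
\end{equation}

\medskip\noindent\textbf{Step 2: reduction to a path.}
Let $X=U^+\setminus A$. Call $(x,y)$ a \emph{descent} if $x\in X$, $y\in N(x)\cap U$ and $\sigma(x)>\rho\sigma(y)$. Define $g\colon V\to[0,K]$ to be zero outside $X$. On $X$, define it in increasing order of $\sigma$ by
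\begin{equation}\label{eq:g}
 g(x)=\min\bigg\{K,\ \min_{y:\,(x,y)\text{ is a descent}}\frac{(1-\eps)\,|e(y,x)|\,g(y)+\sigma(y)d(x)/d(y)}{e(x,y)}\bigg\},
\end{equation}
where an empty minimum is infinite. Consider an edge $xy$ inside $U$, labelled so that $\sigma(x)\ge\sigma(y)$. We have
\begin{equation}\label{eq:pair}
 g(x)e(x,y)+g(y)e(y,x)\le\sigma(y)\frac{d(x)}{d(y)}-\eps(\rho-1)\sigma(y)g(y).
\end{equation}
Indeed, for a descent this follows from~\eqref{eq:edge} and~\eqref{eq:g}. Otherwise $g(x)e(x,y)\le0$, and it follows from~\eqref{eq:edge} alone.

Multiply~\eqref{eq:vertex} by $\phi(x)g(x)$ and sum over $x\in X$. By (U3), the terms with $y\notin U$ total at most $K\cdot K^3\cdot K^{-4}=1$. We group the other terms by edge and apply~\eqref{eq:pair}. Since $\phi(x)\phi(y)d(x)/d(y)=\phi(y)^2$ and $y$ lies in $d(y)$ edges, the first terms on the right of~\eqref{eq:pair} contribute at most $\ip\sigma1$ in total. Of the second terms, we keep only those from edges inside $H\setminus A$. By (U4) we have $\Dr(H\setminus A,H\setminus A)\ge1/4-2\phi(A)K\ge1/5$, and this counts each such edge twice. Therefore
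\[
 \frac{\eps(\rho-1)}{10}\min_{x\in H\setminus A}\sigma(x)g(x)\le1+\ip\sigma1\le3\ip\sigma1,
\]
where the last inequality uses (U5). It remains to show that every $x_0\in H\setminus A$ satisfies
\begin{equation}\label{eq:goal}
 \sigma(x_0)g(x_0)\ge e^{-O(J)}K.
\end{equation}

\medskip\noindent\textbf{Step 3: the cost of a path.}
Note that $x_0\in X$. Follow descents that attain the minimum in~\eqref{eq:g} to get a path $x_0,\dots,x_h$, stopping as soon as $g(x_h)=K$ or $x_h\notin X$. Let $w_i=\sigma(x_i)g(x_i)$ and, for $1\le i\le h$, let
\[
 \theta_i=\frac{\sigma(x_{i-1})}{\sigma(x_i)},\qquad
 \kappa_i=\frac{|e(x_i,x_{i-1})|}{e(x_{i-1},x_i)},\qquad
 L_i=\frac{d(x_{i-1})}{d(x_i)}.
\]
We have $\theta_i>\rho$ and $\prod_i\theta_i\le K^3$, so $h=O(\sqrt{\log n})$ and $(1-\eps)^h\ge1/2$. By~\eqref{eq:g} and the bound $e(x_{i-1},x_i)\le\sigma(x_{i-1})$,
\begin{equation}\label{eq:rec}
 w_{i-1}\ge(1-\eps)\theta_i\kappa_iw_i+\sigma(x_i)L_i .
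\end{equation}
If $x_{i-1}$ and $x_i$ have the same level, then $\kappa_i=(\rho\theta_i-1)/(\theta_i-\rho)>1$. Call the other indices $i$ \emph{exceptional}. There are fewer than $J$ of them, and they satisfy $\theta_i\kappa_i\ge\rho-1$ by~\eqref{eq:edge}.

If $g(x_h)=K$, then $w_h\ge K$, and~\eqref{eq:goal} follows by iterating~\eqref{eq:rec}. So suppose that $x_h\notin X$. Then $h\ge1$ and $\sigma(x_h)<K^3$, so $x_h\in U\setminus U^+$. Hence $\prod_iL_i=d(x_0)/d(x_h)\ge n/K^{58}$. For each $1\le i\le h$, \eqref{eq:rec} and the bound $\sigma(x_h)\ge1$ give
\[
 2w_0\ge L_i\prod_{k<i}\theta_k\kappa_k\prod_{k>i}\theta_k .
\]
Take logarithms and average over $i$. Writing $\tau_k=1-k/h$, we obtain
\[
 \log(2w_0)\ge\frac1h\sum_{k=1}^h\log\frac{L_k}{\theta_k}+\sum_{k=1}^h(\log\theta_k+\tau_k\log\kappa_k).
\]
The first sum is at least $\log n-61\log K$. In the second, the $k$th term is at least $\psi_\rho(\tau_k)$ unless $k$ is exceptional. In that case it equals $(1-\tau_k)\log\theta_k+\tau_k\log(\theta_k\kappa_k)\ge-O(1)$. Since $\psi_\rho$ is bounded and increasing, the second sum is at least $hI_\rho-O(J)$. By the AM--GM inequality,
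\[
 \log(2w_0)\ge2\sqrt{I_\rho(\log n-61\log K)}-O(J).
\]
Lemma~\ref{lem:const} and~\eqref{eq:cr} give $4I_\rho=c_r^2+O(\eps)$, and $\log K=O(\sqrt{\log n})$. So the right-hand side is $c_r\sqrt{\log n}-O(J)$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{Advantageous mutants}

\begin{lemma}\label{lem:adv}
For every weighting $u$, we have $nf_{G,r}\ge\min\{K,\ \eps\beta\ip u1/16\}$.
\end{lemma}
\begin{proof}
Let $m=nf_{G,r}=\E|\xi|$, and suppose that $m\le K$. Iterate the monotone map $g\mapsto(1+\rho Qg)/\Gamma$ on functions on $U$, starting from zero. By~\eqref{eq:Gamma} the iterates never exceed $K^6u$. They therefore converge to a function $g\colon U\to[0,K^9]$ with $\Gamma g-\rho Qg=1$ on $U$. By~\eqref{eq:Gamma} and the symmetry of $Q$,
\begin{equation}\label{eq:adjoint}
 \ip u1=\ip{u}{\Gamma g-\rho Qg}=\ip Tg=\ip{Qg}1 .
\end{equation}
Moreover, $rQg-Tg\ge\eps Qg-1$ on all of $V$, because $\Gamma\ge T$ on $U$ and $r-\rho\ge\eps$.

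Let $Z=\sum_{x\in\xi}g(x)$ and $Y=\sum_{x\in\xi}(Qg)(x)$, and let $\mathcal L$ be the generator of the dual process. Using (U1),
\[
 \mathcal LZ=\sum_{y\in\xi}\Big(r\sum_{x\in N(y)\setminus\xi}\phi(x)g(x)-T(y)g(y)\Big)\ge\eps Y-|\xi|-rK^{-50}|\xi|Z .
\]
To control the last term without a second moment bound on $|\xi|$, we apply stationarity to $\Phi(Z)$, where $\Phi(s)=K^{22}\log(1+s/K^{22})$. For $s\ge0$ we have $0<\Phi'(s)\le1$, $s\Phi'(s)\le K^{22}$ and $|\Phi''(s)|\le K^{-22}$. The dual process moves at rate at most $rK|\xi|$, and each move changes $Z$ by at most $K^9$. By Taylor's theorem,
\[
 0=\E[\mathcal L\Phi(Z)]\ge\E[\Phi'(Z)\mathcal LZ]-rK^{-3}m\ge\eps\,\E[\Phi'(Z)Y]-(1+rK^{-28}+rK^{-3})m .
\]
Let $\mathcal E$ be the event that $|\xi|\le K^{13}$. On $\mathcal E$ we have $\Phi'(Z)\ge1/2$, so $m\ge\eps\,\E[Y1_{\mathcal E}]/4$.

By Markov's inequality, $\mathcal E$ fails with probability at most $K^{-12}$. Any $S\subseteq V$ can be partitioned greedily into at most $K+1$ sets of potential at most $2$. Applying Lemmas~\ref{lem:budget} and~\ref{lem:dual} to each of these sets gives
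\[
 \E\big[|\xi\cap S|\,1_{\mathcal E}\big]\ge\beta\phi(S)/3-2K^{-11}.
\]
Now $Qg\le K^{10}$. Take $S=\{x:(Qg)(x)>s\}$ and integrate over $s\in[0,K^{10}]$. By~\eqref{eq:adjoint} and the bound $\ip u1\ge1/2$, we get $\E[Y1_{\mathcal E}]\ge\beta\ip u1/3-2/K\ge\beta\ip u1/4$. The result follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:adv}]
If $\phi(V)>K$, then $nf_{G,r}\ge\beta K/3$ by Lemma~\ref{lem:budget}. Otherwise, Lemmas~\ref{lem:weights}(i) and~\ref{lem:adv} give $nf_{G,r}=\Omega(K/(\log n)^2)$.
\end{proof}

\subsection{Disadvantageous mutants}

By~\eqref{eq:swap}, we must show that mutants of fitness $r$ are very unlikely to die out when they start on all but one vertex. We follow a smoothed lower estimate of the density of mutants on $U$. Its weighted total has to collapse if the mutants die out, and we show that it can only do so by accumulating drift. Lemma~\ref{lem:budget} then applies.

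\begin{lemma}\label{lem:dis}
Let $u$ be a weighting, and let $W=\eps^2\ip uu/\max u$. If $|V\setminus M_0|=1$, then $M$ goes extinct with probability at most $e^{-K}+\exp(-\beta^2\min\{W/36,K\})$.
\end{lemma}
\begin{proof}
Let $\nu=\eps^2/\max u$ and $\bar k=\nu u\le\eps^2$. Then $W=\ip u{\bar k}\ge\nu/2\ge K^{-4}$. Let $\chi_t$ be the indicator function of $M_t$, and let $a_t=Q\chi_t\le T$. Define $k_t\colon U\to\mathbb R$ by the differential equation
\begin{equation}\label{eq:ode}
 k_0=\bar k\chi_0,\qquad k_t'=\lambda\big(\rho\min\{Qk_t,a_t\}+\nu a_t-\Gamma k_t\big).
\end{equation}
The right-hand side is Lipschitz in $k_t$ and depends on time only through the piecewise constant function $a_t$. On the box $0\le k\le\bar k$, its coordinate at $x$ is non-negative when $k(x)=0$, and by~\eqref{eq:Gamma} it is non-positive when $k(x)=\bar k(x)$. Hence $0\le k_t\le\bar k$ for all $t$. Let
\[
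 \eta_t=\max\Big\{0,\ \max_{y\in V}(Qk_t-a_t)(y)\Big\}\le K,
\]
and call the time $t$ \emph{bad} if $\eta_t>K^{-19}$.

\medskip\noindent\textbf{Step 1: each fixed time is bad with probability at most $ne^{1-K^3}$.}
Let $\tilde a=\min\{a,\eps T\}$, omitting the time subscript. We have $\min\{Qk,a\}\le\tilde a$ and $\nu a\le\eps\tilde a$. Since $\lambda(\rho+\eps)=r$, it follows that $k'\le r\tilde a-\lambda Tk$. On the other hand, the expected rate of change of $\chi$ is
\[
 ra(1-\chi)-(T-a)\chi\ge r\tilde a(1-\chi)-(T-\tilde a)\chi\ge r\tilde a-\lambda T\chi .
\]
Let $X_t(x)$ be the martingale obtained by subtracting from $\chi_t(x)$ the integral of its expected rate of change. Subtract the two inequalities and use the integrating factor $e^{\lambda T(x)t}$. Since $k_0\le\chi_0$, we get
\[
 k_t(x)-\chi_t(x)\le-\int_0^te^{-\lambda T(x)(t-s)}\,dX_s(x)\qquad\text{for all }x\in U.
\]
Now fix $t$ and $y\in V$. Then $(Qk_t-a_t)(y)\le Y_t$, where
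\[
 Y_{t'}=-\sum_{x\in N(y)\cap U}\phi(x)\int_0^{t'}e^{-\lambda T(x)(t-s)}\,dX_s(x)\qquad(0\le t'\le t).
\]
The integrands are deterministic, so $Y$ is a martingale. Vertices change type one at a time, and $x$ does so at rate at most $rT(x)$. By (U1), the jumps of $Y$ have size at most $K^{-50}$, and its predictable quadratic variation satisfies $[Y]_t\le r\sum_{x\in U}\phi(x)^2\le rK^{-49}$. As $e^s\le1+s+s^2$ for $|s|\le1$, the process $\exp(K^{22}Y-K^{44}[Y])$ is a supermartingale. Hence $\Pr(Y_t>K^{-19})\le e^{1-K^3}$. A union bound over $y$ completes this step.

\medskip\noindent\textbf{Step 2: the total $Z_t=\ip u{k_t}$ falls slowly.}
We have $\min\{Qk,a\}\ge Qk-\eta$ and $\ip u1\le K^4$. By~\eqref{eq:Gamma}, \eqref{eq:ode} and the symmetry of $Q$,
\begin{equation}\label{eq:Z}
 Z'/\lambda\ge\ip{\bar k}a-\ip kT-rK^4\eta=P-R-rK^4\eta,
\end{equation}
where $P=\ip{\bar k-k}{a}\ge0$ and $R=\ip k{T-a}\ge0$. Moreover,
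\begin{equation}\label{eq:R}
 R=\ip{Qk}{1-\chi}\le\ip a{1-\chi}+K\eta=\Dr(M)+K\eta .
\end{equation}

Suppose that $W/3\le Z\le2W/3$. Then $\ip k1$ and $\ip{\bar k-k}1$ are both at least $W/(3K^3)\ge K^{-7}/3$. We claim that $P+R+\Dr(M)\ge K^{-14}$. Indeed, if $\Dr(M)<K^{-14}$, then by (U2) either $U\setminus M$ or $U\cap M$ has potential less than $K^{-8}$. By (U5), either $a\ge K^{-6}/2$ throughout $U$ or $T-a\ge K^{-6}/2$ throughout $U$. So $P+R\ge K^{-13}/6$, proving the claim. Combining the claim with~\eqref{eq:Z} and~\eqref{eq:R} gives $Z'/\lambda\ge K^{-14}-3\Dr(M)-K^5\eta$. Since $\lambda\le2$, we conclude that
\begin{equation}\label{eq:slow}
 Z_t'\ge-6\Dr(M_t)-2K^6\,1_{\{t\text{ is bad}\}}\qquad\text{whenever }W/3\le Z_t\le2W/3.
\end{equation}

\medskip\noindent\textbf{Step 3: extinction needs drift or bad times.}
Let $\mathcal F$ be the event that $M$ goes extinct and $\int_0^\infty\Dr(M_t)\,dt<\min\{W/36,K\}$. By Lemma~\ref{lem:budget}, it suffices to show that $\Pr(\mathcal F)\le e^{-K}$.

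Suppose that $\mathcal F$ occurs. Until absorption we have $\Dr(M_t)\ge n^{-2}$, so extinction happens by time $n^2K$. After that, $a=0$ and $k'\le-K^{-6}k$. It follows that $Z_{n^3}\le W/3$, whereas $Z_0\ge W-K^{-47}\ge2W/3$. So there is a subinterval of $[0,n^3]$ on which $Z$ passes from $2W/3$ to $W/3$ while staying between these values. Integrating~\eqref{eq:slow} over it shows that the bad times in $[0,n^3]$ have measure at least $W/(12K^6)\ge K^{-11}$. By Step~1, their expected measure is at most $n^4e^{1-K^3}$. Markov's inequality now gives $\Pr(\mathcal F)\le K^{11}n^4e^{1-K^3}\le e^{-K}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dis}]
We use~\eqref{eq:swap}. If $\phi(V)>K$, then $f_{G,1/r}\le e^{-\beta(K-1)}$ by Lemma~\ref{lem:budget}. Otherwise, Lemmas~\ref{lem:weights}(ii) and~\ref{lem:dis} give $f_{G,1/r}\le\exp(-Ke^{-O((\log n)^{1/4})})$.
\end{proof}

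\section{Directed suppressors}

For an integer $k\ge2$, take a tree in which the root has $k$ children and each of these has $k$ children, and direct its edges away from the root. Add a further vertex, the \emph{hub}, with an edge to the root and with edges to and from every leaf. The resulting digraph $\vec G_k$ is strongly connected and has $n=k^2+k+2$ vertices.

\begin{theorem}\label{thm:dir-detail}
If $r>1$ and $k\ge2r^2$, then $G=\vec G_k$ satisfies
\[
 1-6r^3/k\le nf_{G,1/r}\le1\le nf_{G,r}\le1+6r^3/k .
\]
\end{theorem}
\begin{proof}
Let $p$ be $1$ at the root, $2r^3/k^2$ at its children, $2r^2/k^3$ at the leaves and $2r/k^4$ at the hub. We check~\eqref{eq:super}. At a child of the root, both sides equal $2r^3/k^3$. At a leaf, the left-hand side is at least $2r^2/k^4$, which is the right-hand side. At the hub, the inequality reads $2r/k^2\ge r(1+2r^2/k)/(k^2+1)$, and this holds since $k\ge2r^2$. By Lemmas~\ref{lem:dual} and~\ref{lem:super},
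\[
 1\le\E|\xi|=nf_{G,r}\le1+\frac{2r^3}k+\frac{2r^2}k+\frac{2r}{k^4}\le1+\frac{6r^3}k .
\]
Finally, $nf_{G,1/r}=\Pr(|\xi|=1)$ lies between $2-\E|\xi|$ and $1$.
\end{proof}

Theorem~\ref{thm:dir} follows, since $\vec G_k$ does not depend on $r$ and $f_{G,1}=1/n$.

\section{Undirected suppressors}\label{sec:undir}

It remains to construct graphs that match the bounds of Section~\ref{sec:transition}. We make the layered picture of Section~\ref{sec:sketch} precise, using the optimal ratios from Lemma~\ref{lem:const}.

\begin{theorem}\label{thm:construct}
For every sufficiently large $n$, there is a graph $G\in\mathcal G_n$ with $nf_{G,r}\le K(\log n)^{O(1)}$.
\end{theorem}
\begin{proof}
Let $B=\log K=2\sqrt{I_r\log n}$ and $h=\lceil\sqrt{(\log n)/I_r}\,\rceil$. Let $\omega=C_0\log\log n$, where $C_0\ge12$ is a sufficiently large constant. For $1\le i\le h$, let $\theta_i=\theta(i/h)$ and $\kappa_i=\kappa(i/h)=O(h)$, as in Lemma~\ref{lem:const}. For $0\le i<h$, let
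\[
 y_i=\sum_{k=1}^h\log\theta_k+\sum_{k=i+1}^h\log\kappa_k .
\]
Since $\theta$, $\kappa$ and $\psi_r$ are monotone, comparing sums with integrals gives
\begin{equation}\label{eq:y}
 0\le y_i\le y_0\le h(2I_r-\log r)+O(1)\le B,\qquad
 \sum_{i=0}^{h-1}y_i=h\sum_{k=1}^h\psi_r(k/h)\le\log n+O(h).
\end{equation}

\medskip\noindent\textbf{The degrees.}
We would like the degree to grow by a factor of about $e^{B-y_i}$ from layer $i$ to layer $i+1$. In the first few layers it must grow more slowly, so that every vertex outside the bottom layer has many neighbours below it. For $0\le i<h$, let
\[
 \mu_i=\min\{B+\omega-y_i,\ (3/2)^i\omega\}\ge\omega .
\]
Since $y_i-y_{i+1}=\log\kappa_{i+1}\le\omega/2$, we have $\mu_{i+1}\le3\mu_i/2$. Hence $\mu_{k+1}-\mu_k\le\mu_{k-1}$ for $k\ge1$, and so
\begin{equation}\label{eq:ramp}
 \mu_i\le\frac{3\omega}2+\sum_{k=0}^{i-2}\mu_k\qquad(1\le i<h).
\end{equation}
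The second term in the definition of $\mu_i$ is the smaller for only $O(\log\log n)$ indices, and then by at most $B=O(h)$. As $hB\ge2\log n$, \eqref{eq:y} gives $\sum_i\mu_i\ge\log n+h\omega-O(h\log\log n)$, where the implied constant does not depend on $C_0$. So, for large enough $C_0$,
\[
 \log n\le\sum_{i=0}^{h-1}\mu_i\le h(B+\omega)=(2+o(1))\log n .
\]
Choose $\zeta\in[1/3,1]$ with $3\omega+\zeta\sum_i\mu_i=\log n$, and let $D_0=e^{3\omega}$ and $D_{i+1}=e^{\zeta\mu_i}D_i$. Then $D_h=n$ and $D_i/D_{i+1}\le\eps^4$.

\medskip\noindent\textbf{The graph.}
Let $F_{h-1}=1$ and, for $1\le i<h$, let
\begin{equation}\label{eq:F}
 \frac{F_{i-1}}{F_i}=(1+\eps)\frac{\theta_i(r\theta_{i+1}-1)}{\theta_i-r}=(1+\eps)\,\theta_i\kappa_i\,\frac{r\theta_{i+1}-1}{r\theta_i-1}.
\end{equation}
This ratio lies between $1$ and $O(h)$. For $0\le i<h$, let $n_i=F_iD_{i+1}$. Then $n_{h-1}=n$ and
\begin{equation}\label{eq:sizes}
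 e^{-\zeta\mu_i}\le n_{i-1}/n_i=O(\eps^3)\qquad(1\le i<h).
\end{equation}
Partition $n$ vertices into layers $V_0,\dots,V_h$, where $|V_i|=\lceil n_i\rceil$ for $i\le h-2$, $|V_h|=\lceil D_{h-1}\rceil$, and $V_{h-1}$ contains the rest. Write $s\approx s'$ for $s=(1+O(\eps^3))s'$. By~\eqref{eq:sizes}, $|V_i|\approx n_i$ for all $i<h$.

For each $i<h$, join each vertex of $V_i$ in turn to the next $\lceil D_i\rceil$ vertices in a cyclic order on $V_{i+1}$. This gives a simple graph $G$, since $|V_{i+1}|\ge\lceil D_i\rceil$. The top two layers form a complete bipartite graph, and every other vertex has a neighbour in the layer above, so $G$ is connected.

Let $x\in V_i$ with $1\le i<h$. The number of neighbours of $x$ in $V_{i-1}$ is within $1$ of its average over $V_i$, which is $\approx n_{i-1}D_{i-1}/n_i$. By~\eqref{eq:ramp} and~\eqref{eq:sizes}, this last quantity lies between $e^{\omega}$ and $D_{i-1}$. It follows that all vertices of $V_i$ have degree $\approx D_i$, and this is also true for $i=0$ and $i=h$. Writing $T^\pm(x)=\phi(N(x)\cap V_{i\pm1})$, we therefore have
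\begin{equation}\label{eq:ratio}
 \frac{T^-(x)}{T^+(x)}\approx\frac{n_{i-1}/n_i}{D_i/D_{i+1}}=\frac{F_{i-1}}{F_i}.
\end{equation}

\medskip\noindent\textbf{The fixation probability.}
Let $u_i=\lceil D_0\rceil\theta_1\cdots\theta_i$, and let $p(x)=u_i/d(x)$ for $x\in V_i$. Then $p=1$ on $V_0$. On $V_h$, inequality~\eqref{eq:super} says that $\theta_h\ge r$, which is true. For $x\in V_i$ with $1\le i<h$, it says that
\[
 T^-(x)\,(1-r/\theta_i)\ge T^+(x)\,(r\theta_{i+1}-1).
\]
This follows from~\eqref{eq:F} and~\eqref{eq:ratio}, because the factor $1+\eps$ outweighs the error $1+O(\eps^3)$. So Lemma~\ref{lem:super} applies.

The last factors in~\eqref{eq:F} telescope and $(1+\eps)^h=O(1)$, so $F_iu_i=O(D_0e^{y_i})$. For $i<h$, the sum of $p$ over $V_i$ is therefore
\[
 O(n_iu_i/D_i)=O(F_iu_ie^{\mu_i})=O(D_0e^{B+\omega})=O(Ke^{4\omega}).
\]
The sum over $V_h$ is at most $u_h=O(D_0e^{y_0})=O(Ke^{3\omega})$. Hence $nf_{G,r}=O(hKe^{4\omega})$, as required.
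\end{proof}

Theorem~\ref{thm:construct} is the upper bound in Theorem~\ref{thm:adv}. Applying Lemma~\ref{lem:compare} to the same graphs gives the lower bound in Theorem~\ref{thm:dis}, so both theorems are proved.

\begin{proof}[Proof of Corollary~\ref{cor:family}]
By Theorem~\ref{thm:construct}, for each integer $R\ge2$ and all large enough $n$, some graph $G\in\mathcal G_n$ has $f_{G,R}\le n^{-1+1/R}$. Let $R=R(n)$ tend to infinity slowly enough that such a graph $G_n$ exists for all large $n$. On any graph, the fixation probability is non-decreasing in the fitness~\cite[Corollary~7]{DGRS}. Hence $1/n\le f_{G_n,r}\le n^{-1+o(1)}$ for every fixed $r>1$. Lemmas~\ref{lem:dual} and~\ref{lem:compare} then give $\exp(-n^{o(1)})\le f_{G_n,1/r}\le1/n$.
\end{proof}

\end{document}
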